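\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cT}{\mathcal T}
\newcommand{\st}[2]{\genfrac{}{}{0pt}{1}{#1}{#2}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Combinatorially regular and two-orbit tilings of Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of McMullen, a convex polytope whose combinatorial automorphisms act transitively on flags is isomorphic to a regular polytope. Schulte and Matteo asked what happens for locally finite face-to-face tilings of Euclidean space by convex polytopes. We show that every compact regular honeycomb of hyperbolic $d$-space is isomorphic to such a tiling of all of $\R^d$, with affinely equivalent tiles. Hence there are exactly five combinatorially regular tilings of $\R^3$ and eight of $\R^4$. We also realize the four types of tilings with two flag orbits whose existence Matteo left open, so that $\R^3$ has exactly six. Two of them come from reflection groups with non-symmetric Cartan matrices.
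\end{abstract}

\maketitle

\section{Introduction}

A \emph{tiling} of $\R^d$ is, throughout this paper, a locally finite family of convex $d$-polytopes that cover $\R^d$ and meet face-to-face. Two tilings are \emph{isomorphic} if their posets of faces are. A tiling has a group of Euclidean symmetries and a group of combinatorial automorphisms, and the second may be much larger than the first. We call the tiling \emph{regular} if its symmetries act transitively on flags, and \emph{combinatorially regular} if its automorphisms do. It is \emph{combinatorially two-orbit} if its automorphisms have exactly two orbits on flags. The regular tilings have been known since the nineteenth century, and it is natural to ask for the combinatorially regular ones.

For convex polytopes the combinatorial notions give nothing new. McMullen \cite{mcmullen} proved that a combinatorially regular polytope is isomorphic to a regular one, and Matteo \cite{matteo} proved the same for two orbits. For tilings of the plane they do give something new, since every regular tessellation of the hyperbolic plane can be redrawn with convex polygons so as to fill $\R^2$; see \cite[Section 3]{schulte}. This paper deals with higher dimensions.

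\subsection{Motivation: Questions of Schulte and Matteo}
In both cases there is a short list of candidates, and the problem is to decide which of them can be realized.

\subsubsection*{Regular tilings}
Hyperbolic space of dimension at least three has nine regular honeycombs with compact cells \cite{coxeter-honeycombs}. Their Schl\"afli symbols are
\begin{equation}\label{eq:nine}
\begin{gathered}
\{3,5,3\},\quad \{4,3,5\},\quad \{5,3,4\},\quad \{5,3,5\},\\
\{3,3,3,5\},\quad \{4,3,3,5\},\quad \{5,3,3,3\},\quad \{5,3,3,4\},\quad \{5,3,3,5\}.
\end{gathered}
\end{equation}
In the projective model each of them tiles an open ball by convex polytopes. Schulte \cite[Section 4]{schulte} asked whether the two dodecahedral honeycombs can be realized by convex dodecahedra filling the whole of $\R^3$, and whether the tiles can then be affinely equivalent. Matteo \cite[Section 6]{matteo} asked whether every combinatorially regular tiling of $\R^d$, $d\ge3$, is isomorphic to a regular tiling. He expected a negative answer but had no example.

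In Theorem \ref{thm:regular} we realize all nine honeycombs, using only affine images of a regular polytope as tiles. This answers both questions and classifies the combinatorially regular tilings in every dimension.

\subsubsection*{Two-orbit tilings}
Matteo \cite{matteo} showed that combinatorially two-orbit tilings do not exist in dimension four or more. In $\R^3$ there are two classical examples, the tetrahedral-octahedral honeycomb and the rhombic dodecahedral honeycomb. He proved that any further example has one of the symbols
\begin{equation}\label{eq:four}
\{3,\st35,4\},\qquad \{4,\st35,3\},\qquad \{4,\st34,4\},\qquad \{4,\st35,4\},
\end{equation}
and asked whether any exists. (The notation is explained in \S\ref{subsec:flags}.) In Theorem \ref{thm:two} we show that each symbol belongs to exactly one tiling up to isomorphism. For instance, $\R^3$ can be tiled by affine images of the rhombic triacontahedron with three tiles around every edge, and also with four.

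\subsection{Our construction}
Every tiling we construct is the shadow of an unbounded convex hypersurface in $\R^{d+1}$. There are three steps:
\begin{enumerate}[leftmargin=*]
\item Choose a linear action of an infinite Coxeter group $W$ on $\R^{d+1}$, and one or two linear functionals on its fundamental chamber.
\item Symmetrize the minimum of these functionals under $W$. The result is a concave function on the Tits cone, and its level set $\Sigma$ is a union of convex polytopes.
\item Project $\Sigma$ to $\R^d$ parallel to a vector in the interior of the Tits cone.
\end{enumerate}
Central projection of $\Sigma$ would only fill a bounded domain. Parallel projection fills all of $\R^d$, and it keeps the affine shape of each tile.

For eleven of the thirteen symbols above, $W$ acts by Lorentz transformations, and $\Sigma$ is a hypersurface of a kind familiar from hyperbolic geometry \cite{epstein-penner,naatanen-penner}. For the last two symbols in \eqref{eq:four}, the Lorentzian action makes the quadrilateral faces non-planar. There we use the deformations of Kac and Vinberg \cite{kac-vinberg,vinberg}, and we choose the deformation for which the faces become parallelograms.

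\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects what we need on flags and on reflection groups. Section \ref{sec:construction} carries out the three steps in general. We apply the result to regular tilings in Section \ref{sec:regular} and to two-orbit tilings in Section \ref{sec:two}. Section \ref{sec:comparison} relates the construction to earlier ones.

\section{Preliminaries}\label{sec:prelim}

We assume $d\ge2$ throughout, and we follow \cite{humphreys} for Coxeter groups and \cite{coxeter-book} for regular polytopes. We write $[p_1,\dots,p_d]$ for the Coxeter group with generators $s_0,\dots,s_d$ in which $s_{i-1}s_i$ has order $p_i$ and all other pairs of generators commute.

\subsection{Tilings and flags}\label{subsec:flags}
Let $X\subseteq\R^d$ be a nonempty open convex set. A \emph{tiling of $X$} is a family of convex $d$-polytopes with union $X$, locally finite in $X$, any two of which intersect in a common face (possibly empty). Taking $X$ to be a ball lets us regard the compact honeycombs of $\HH^d$ as tilings too.

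A \emph{flag} is a chain of faces $\Phi=(F_0\subset\dots\subset F_d)$ with $\dim F_i=i$. For $0\le i\le d$ exactly one flag $\Phi^i$ differs from $\Phi$ in the $i$-face only. For a word $u=i_1\cdots i_k$ we put $\Phi^u=(\cdots(\Phi^{i_1})^{i_2}\cdots)^{i_k}$. The \emph{flag graph} joins $\Phi$ to $\Phi^i$ by an edge of color $i$.

\begin{defn}
For $1\le i\le d$, let $p_i(\Phi)$ be the number of $i$-faces $G$ with $F_{i-2}\subset G\subset F_{i+1}$, where $F_{-1}=\emptyset$ and $F_{d+1}=X$. If every $p_i$ is constant, the tiling has \emph{symbol} $\{p_1,\dots,p_d\}$. If $d=3$, the functions $p_1$ and $p_3$ are constant, and $p_2$ takes exactly the two values $3$ and $q$, the tiling has \emph{symbol} $\{p_1,\st3q,p_3\}$.
\end{defn}

Thus $p_d(\Phi)$ is the number of tiles around $F_{d-2}$. When $d=3$, the number $p_1(\Phi)$ counts the sides of $F_2$, and $p_2(\Phi)$ is the valence of $F_0$ in the tile $F_3$. Convexity gives $p_i(\Phi)\ge3$ for all $i$.

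In the flag graph, the cycle through $\Phi$ with colors $i<j$ has length $2p_j(\Phi)$ if $j=i+1$, and length $4$ otherwise. Attaching a disc to each two-colored cycle gives the $2$-skeleton of the cell decomposition dual to the barycentric subdivision of the tiling. Since $X$ is simply connected, we obtain the following.

\begin{lem}\label{lem:loops}
The flag graph is connected. If $\Phi^u=\Phi$, then $u$ can be reduced to the empty word by inserting and deleting subwords $ii$, and subwords that run once around a two-colored cycle through the flag reached at that point.
\end{lem}

The next two lemmas are standard consequences; compare \cite{dress,matteo}.

\begin{lem}\label{lem:unique}
Let $\Phi$ and $\Psi$ be flags of two $d$-dimensional tilings. If $p_i(\Phi^u)=p_i(\Psi^u)$ for all $i$ and all words $u$, then the tilings are isomorphic.
\end{lem}

\begin{proof}
Corresponding two-colored cycles have equal lengths. By Lemma \ref{lem:loops}, we therefore have $\Phi^u=\Phi$ if and only if $\Psi^u=\Psi$. Hence $\Phi^u\mapsto\Psi^u$ is a well-defined isomorphism of colored flag graphs. The colored flag graph determines the poset of faces: the $i$-faces correspond to the components left after deleting the edges of color $i$, and two faces are incident exactly when their components meet.
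\end{proof}

\begin{lem}\label{lem:cayley}
If a tiling has symbol $\{p_1,\dots,p_d\}$, then its flag graph is the Cayley graph of $[p_1,\dots,p_d]$. This group is infinite, while $[p_1,\dots,p_{d-1}]$ and $[p_2,\dots,p_d]$ are finite.
\end{lem}

\begin{proof}
The rule $\Phi s_i=\Phi^i$ respects the Coxeter relations, so it defines an action on flags. By Lemma \ref{lem:loops} this action is transitive and free. There are infinitely many flags. The subgroup $\langle s_0,\dots,s_{d-1}\rangle$ preserves the finite set of flags containing a given tile, and $\langle s_1,\dots,s_d\rangle$ preserves the finite set of flags containing a given vertex.
\end{proof}

\subsection{Linear reflection groups}\label{subsec:vinberg}
Let $(W,S)$ be a Coxeter system with $|S|=d+1$, length function $\ell$ and Coxeter matrix $(m_{st})$. For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$. We always assume that \emph{$W$ is infinite and $W_J$ is finite for every $J\subsetneq S$}.

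A \emph{Cartan matrix} for $W$ is a real matrix $A=(a_{st})_{s,t\in S}$ with $a_{ss}=2$ such that, for $s\ne t$,
\[
a_{st}\le0,\qquad a_{st}a_{ts}=4\cos^2(\pi/m_{st}),\qquad a_{st}=0\ \text{ if } m_{st}=2 .
\]
It need not be symmetric. Let $V$ be a real vector space with basis $(\omega_s)_{s\in S}$, and write $x_s$ for the coordinates of $x\in V$. Put
\[
\alpha_s:=\sum_{t\in S}a_{st}\,\omega_t,\qquad s\cdot x:=x-x_s\alpha_s,\qquad C:=\{x\in V: x_s\ge0\text{ for all }s\}.
\]
A linear functional is invariant under $s$ exactly when it vanishes on $\alpha_s$. The following theorem is due to Tits for symmetric $A$ and to Vinberg in general.

\begin{thm}[\cite{vinberg}; see also {\cite[Lecture 1]{benoist}}]\label{thm:vinberg}
The formulas above define a faithful linear action of $W$ on $V$ with the following properties.
\begin{enumerate}
\item\label{itm:cone} The set $\Omega:=W\cdot(C\setminus\{0\})$ is an open convex cone, and the family of chambers $wC$ is locally finite in $\Omega$.
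\item\label{itm:orbit} Every orbit in $\Omega$ meets $C$ exactly once. The stabilizer of $y\in C$ is $W_J$, where $J=\{s:y_s=0\}$.
\item\label{itm:side} If $\ell(sw)>\ell(w)$, then $x_s\ge0$ for all $x\in wC$.
\end{enumerate}
\end{thm}

\begin{defn}
We call $A$ \emph{admissible} if it is invertible and all entries of $A^{-1}$ are negative. In this case, for $r\in S$, we let $f_r$ be the linear functional on $V$ with $f_r(\alpha_r)=-1$ and $f_r(\alpha_s)=0$ for $s\neq r$.
\end{defn}

The functionals $f_r$ form a basis of $V^*$, and $f_r$ is invariant under $W_{S\setminus r}$. The values $f_r(\omega_t)$ make up column $r$ of $-A^{-1}$. Hence $f_r$ is positive on $C\setminus\{0\}$.

\begin{ex}\label{ex:lorentz}
Suppose $W$ is generated by the reflections in the walls of a compact simplex in $\HH^d$, and let $a_{st}=-2\cos(\pi/m_{st})$. The form with $B(\alpha_s,\alpha_t)=a_{st}$ has signature $(d,1)$. The vectors $\omega_s$ represent the vertices of the simplex, so they lie in one component of $\{x:B(x,x)<0\}$; see \cite[\S6.8]{humphreys}. Therefore $(A^{-1})_{st}=B(\omega_s,\omega_t)<0$, and $A$ is admissible.
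\end{ex}

\section{From Cartan matrices to tilings}\label{sec:construction}

In this section we fix an admissible Cartan matrix $A$, a nonempty subset $R\subseteq S$, and a positive multiple $g_r$ of $f_r$ for each $r\in R$.

\begin{defn}\label{defn:tiles}
For $r\in R$ we define
\[
H_r:=\{x\in V: g_r(x)=1\},\qquad D_r:=\{y\in C\cap H_r: g_t(y)\ge1\text{ for all }t\in R\},
\]
and $P_r:=W_{S\setminus r}\cdot D_r\subseteq H_r$.
\end{defn}

Each $D_r$ is a polytope, because $g_r$ is positive on $C\setminus\{0\}$. We assume that \emph{each $D_r$ has dimension $d$}. We also fix any $e\in\Omega$, and let $\rho\colon V\to V/\R e\cong\R^d$ be the quotient map. The main theorem of this section is the following.

\begin{thm}\label{thm:construction}
Each $P_r$ is a convex $d$-polytope, and
\[
\cT:=\{\rho(wP_r): w\in W,\ r\in R\}
\]
is a tiling of $\R^d$. The tile $\rho(wP_r)$ is affinely equivalent to $P_r$. Every linear automorphism of $V$ that permutes the polytopes $wP_r$, in particular every element of $W$, induces an automorphism of $\cT$.
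\end{thm}

\subsection{An invariant convex hypersurface}
By Theorem \ref{thm:vinberg}\,\eqref{itm:orbit}, there is a unique $W$-invariant function $\varphi\colon\Omega\to\R_{>0}$ that equals $\min_{r\in R}g_r$ on $C\setminus\{0\}$. Put
\[
K:=\{x\in\Omega:\varphi(x)\ge1\},\qquad \Sigma:=\{x\in\Omega:\varphi(x)=1\},\qquad D:=\bigcup_{r\in R}D_r .
\]
Then $D=\Sigma\cap C$ is compact and $\Sigma=W\cdot D$.

\begin{lem}\label{lem:monotone}
For $y\in C$, $w\in W$ and $r\in S$ we have $f_r(wy)\ge f_r(y)$, with equality if and only if $wy\in W_{S\setminus r}\cdot y$.
\end{lem}

\begin{proof}
Take a reduced word $w=t_k\cdots t_1$, and let $y_0=y$ and $y_i=t_iy_{i-1}$. By Theorem \ref{thm:vinberg}\,\eqref{itm:side}, we have $y_i=y_{i-1}-c_i\alpha_{t_i}$ with $c_i\ge0$. Hence
\[
f_r(wy)-f_r(y)=\sum_{i\,:\,t_i=r}c_i\ \ge\ 0 .
\]
If the sum vanishes, then $y_i=y_{i-1}$ whenever $t_i=r$. These letters can then be deleted without changing the point $wy$. The converse is the invariance of $f_r$.
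\end{proof}

It follows that
\begin{equation}\label{eq:min}
\varphi(x)=\min\{g_r(w^{-1}x): w\in W,\ r\in R\}\qquad\text{for all }x\in\Omega .
\end{equation}
So $\varphi$ is concave and positively homogeneous. In particular $\varphi$ is continuous, $K$ is convex, and $\varphi(x+x')\ge\varphi(x)+\varphi(x')$ for $x,x'\in\Omega$.

Next we show that $\Sigma$ does not accumulate at the boundary of $\Omega$. The proof uses an invariant volume, in the manner of Vinberg's characteristic function of a convex cone.

\begin{lem}\label{lem:closed}
The set $\Sigma$ is closed in $V$.
\end{lem}

\begin{proof}
For $x\in V$, let $I(x)=\overline\Omega\cap(x-\overline\Omega)$ and $\nu(x)=\vol I(x)$. By Lemma \ref{lem:monotone}, every $f_r$ is nonnegative on $\overline\Omega$. Thus $I(x)$ lies in the set $\{z: 0\le f_r(z)\le f_r(x)\text{ for all } r\in S\}$, and is compact. The function $\nu$ is $W$-invariant, since $W$ preserves $\Omega$ and acts with determinants $\pm1$.

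As $D$ is a compact subset of $\Omega$, there is $\delta>0$ such that, for each $y\in D$, the ball of radius $\delta$ around $y/2$ lies in $\Omega$. This ball is preserved by $z\mapsto y-z$, so it lies in $I(y)$. Therefore there is $c>0$ with $\nu\ge c$ on $D$, and hence on $\Sigma$.

Now let $x\in\partial\Omega$. Some nonzero linear functional is nonnegative on $\overline\Omega$ and vanishes at $x$. It vanishes on $I(x)$, so $\nu(x)=0$. The compact sets $I(x+\varepsilon e)$ decrease to $I(x)$ as $\varepsilon\downarrow0$, so $\nu(x+\varepsilon e)<c$ for some $\varepsilon>0$. Every point $z$ of the neighborhood $x+\varepsilon e-\Omega$ of $x$ has $I(z)\subseteq I(x+\varepsilon e)$, and so is not in $\Sigma$. Hence the closure of $\Sigma$ lies in $\Omega$, where $\Sigma$ is closed by the continuity of $\varphi$.
\end{proof}

\subsection{Parallel projection}
The next proposition is the reason our tilings fill the whole space.

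\begin{prop}\label{prop:projection}
The map $\rho$ restricts to a homeomorphism from $\Sigma$ onto $V/\R e$.
\end{prop}

\begin{proof}
Fix $x\in V$. The set of $t\in\R$ with $x+te\in\Omega$ is an open interval. It contains all large $t$ because $e\in\Omega$, and it is bounded below because $f_r$ is positive on $\Omega$. Write it as $(t_0,\infty)$, and put $h(t)=\varphi(x+te)$ on this interval. The function $h$ is continuous, and
\[
h(t')\ge h(t)+(t'-t)\,\varphi(e)\qquad\text{for }t'>t .
\]
So $h$ is strictly increasing and unbounded.

Let $\lambda=\lim_{t\downarrow t_0}h(t)$. If $\lambda>0$, then the points $(x+te)/h(t)$ of $\Sigma$ converge to $(x+t_0e)/\lambda\notin\Omega$, contradicting Lemma \ref{lem:closed}. Hence $\lambda=0$, and there is exactly one number $t(x)$ with $x+t(x)e\in\Sigma$. This shows that $\rho|_\Sigma$ is bijective.

Finally, $t(x)=\min\{t:x+te\in K\}$ and $K$ is convex. Thus $t$ is a finite convex function on $V$, so it is continuous. Therefore the inverse map $\rho(x)\mapsto x+t(x)e$ is continuous.
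\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
We first claim that $P_r=K\cap H_r$. The inclusion $\subseteq$ is clear. Conversely, let $x\in K\cap H_r$ and write $x=wy$ with $y\in C$. Then
\[
1\le\varphi(x)=\varphi(y)\le g_r(y)\le g_r(wy)=1 .
\]
So $y\in D_r$, and Lemma \ref{lem:monotone} gives $x\in W_{S\setminus r}\cdot y\subseteq P_r$. This proves the claim. Hence $P_r$ is convex. Being a finite union of $d$-polytopes in $H_r$, it is a convex $d$-polytope.

By \eqref{eq:min}, the set $K$ lies on one side of every hyperplane $vH_t$ with $v\in W$ and $t\in R$. By the claim, $wP_r\cap vP_t=wP_r\cap vH_t$. This is a face of $wP_r$, and by symmetry a face of $vP_t$. So the polytopes $wP_r$ meet face-to-face. Their union is $W\cdot D=\Sigma$.

Each of these polytopes is a union of sets $vD_r$, and each set $vD_r$ lies in only one of them because it has dimension $d$. By Theorem \ref{thm:vinberg}\,\eqref{itm:cone}, the polytopes thus form a locally finite family in $\Sigma$.

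By Proposition \ref{prop:projection}, the linear map $\rho$ carries this decomposition of $\Sigma$ to an isomorphic tiling of $\R^d$. It is injective on $wP_r$, so it maps $wP_r$ to an affinely equivalent polytope. All assertions follow.
\end{proof}

\subsection{The tiles and their incidences}
Two more lemmas will let us read off the symbol of $\cT$.

\begin{lem}\label{lem:count}
Let $y\in D$ and $J=\{s:y_s=0\}$. The number of tiles of $\cT$ that contain $\rho(y)$ is
\[
\sum_{r\in R\,:\,y\in D_r}[W_J:W_{J\setminus r}] .
\]
\end{lem}

\begin{proof}
We have $y\in wP_r$ if and only if $y=wuy'$ for some $u\in W_{S\setminus r}$ and $y'\in D_r$. By Theorem \ref{thm:vinberg}\,\eqref{itm:orbit}, this gives
\begin{equation}\label{eq:contain}
y\in wP_r\iff y\in D_r\ \text{ and }\ w\in W_JW_{S\setminus r}.
\end{equation}
A generic point of $D_r$ lies on no wall of $C$ and in no other $D_t$. Applying \eqref{eq:contain} to such a point shows that $wP_t=P_r$ only if $t=r$ and $w\in W_{S\setminus r}$. So, for each $r$ with $y\in D_r$, the polytopes $wP_r$ containing $y$ correspond to the cosets of $W_J\cap W_{S\setminus r}=W_{J\setminus r}$ in $W_J$, and different $r$ give different polytopes.
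\end{proof}

Fix $r\in R$ and let $G=W_{S\setminus r}$. We regard $H_r$ as a vector space with origin $o_r=\omega_r/g_r(\omega_r)$, which is fixed by $G$. The functions $x_s$ with $s\ne r$ are linear coordinates on it. For an invariant inner product, $G$ acts on $H_r$ as a finite reflection group with chamber
\[
C_r:=\{x\in H_r: x_s\ge0\text{ for all }s\ne r\}.
\]
For $t\in S\setminus r$, the \emph{$t$-ray} is the ray of $C_r$ on which $x_s=0$ for all $s\notin\{r,t\}$.

\begin{lem}\label{lem:shape}
Let $t\in S\setminus r$. Suppose $D_r=\{x\in C_r:\psi(x)\ge0\}$, where $\psi$ is a linear functional on $V$ with $\psi(\omega_r)>0$ and $\psi(\alpha_s)=0$ for all $s\notin\{r,t\}$. Then $P_r$ is the polar of $\conv(G\cdot v)$ for a nonzero vector $v$ on the $t$-ray.
\end{lem}

\begin{proof}
After rescaling, the restriction of $\psi$ to $H_r$ has the form $1-\langle v,\cdot\rangle$. The vector $v$ is fixed by every $s\notin\{r,t\}$, so it lies on the line spanned by the $t$-ray. Since $D_r$ is bounded, $v$ is nonzero and lies on the ray itself. For $v$ and $x$ in the same chamber of a finite reflection group, $\langle gv,x\rangle\le\langle v,x\rangle$ for all $g\in G$. So the $G$-invariant set $\{x:\langle gv,x\rangle\le1\text{ for all } g\in G\}$ meets $C_r$ exactly in $D_r$. It therefore equals $G\cdot D_r=P_r$.
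\end{proof}

\begin{ex}\label{ex:shapes}
We will meet two cases of Lemma \ref{lem:shape}. Both are classical instances of Wythoff's construction \cite{coxeter-book}.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{itm:regular} Let $G=[p_1,\dots,p_{d-1}]$ with generators $s_0,\dots,s_{d-1}$, and let $t=s_{d-1}$. Then $P_r$ is the regular polytope $\{p_1,\dots,p_{d-1}\}$, and $G$ is transitive on its flags. The $s_i$-ray leaves $P_r$ at the center of an $i$-face.
\item\label{itm:rhombic} Let $G=[3,q]$ with $q\in\{4,5\}$, and let $t$ be the middle generator. Then $\conv(G\cdot v)$ is a cuboctahedron or an icosidodecahedron. So $P_r$ is the rhombic dodecahedron $Z_4$ or the rhombic triacontahedron $Z_5$. The faces of $Z_q$ are quadrilaterals and its vertices have valences $3$ and $q$. The group $G$ is transitive on the edges and has two orbits on the flags. The two rays of $C_r$ other than the $t$-ray leave $P_r$ at the endpoints of an edge.
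\end{enumerate}
\end{ex}

\section{Realization of the regular honeycombs}\label{sec:regular}

We now state our first main theorem.

\begin{thm}\label{thm:regular}
Every regular honeycomb $\{p_1,\dots,p_d\}$ of $\HH^d$ with compact cells is isomorphic to a tiling of $\R^d$ by affine images of the regular polytope $\{p_1,\dots,p_{d-1}\}$. Up to isomorphism, these tilings and the regular tilings of $\R^d$ are all the combinatorially regular tilings of $\R^d$. In particular, there are exactly five for $d=3$, eight for $d=4$, and one for each $d\ge5$.
\end{thm}

Given such a honeycomb, let $W=[p_1,\dots,p_d]$ be its symmetry group, with generators $s_0,\dots,s_d$. The symmetric Cartan matrix of $W$ is admissible by Example \ref{ex:lorentz}. We take $R=\{s_d\}$ and $g_{s_d}=f_{s_d}$. Then $D=C\cap H_{s_d}$ is a $d$-simplex, so Theorem \ref{thm:construction} gives a tiling $\cT$ of $\R^d$.

\begin{prop}\label{prop:regular}
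The tiling $\cT$ is combinatorially regular with symbol $\{p_1,\dots,p_d\}$, and its tiles are affine images of the regular polytope $\{p_1,\dots,p_{d-1}\}$.
\end{prop}

\begin{proof}
The coordinate $\psi=x_{s_d}$ vanishes on $\alpha_{s_0},\dots,\alpha_{s_{d-2}}$, and it cuts out $D$ from $C_{s_d}$. So Lemma \ref{lem:shape} applies with $t=s_{d-1}$. By Example \ref{ex:shapes}\,\ref{itm:regular}, the polytope $P_{s_d}$ is the regular polytope $\{p_1,\dots,p_{d-1}\}$, and $W_{S\setminus s_d}$ is transitive on its flags. Since $W$ is transitive on tiles, it is transitive on the flags of $\cT$.

It remains to count the tiles around one $(d-2)$-face. The vertex of $D$ proportional to $\omega_{s_{d-2}}$ is the center of such a face. For this point $J=S\setminus s_{d-2}$, and
\[
W_J=\langle s_0,\dots,s_{d-3}\rangle\times\langle s_{d-1},s_d\rangle .
\]
By Lemma \ref{lem:count}, the number of tiles is $[\langle s_{d-1},s_d\rangle:\langle s_{d-1}\rangle]=p_d$.
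\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
By Lemma \ref{lem:unique}, two tilings with the same symbol $\{p_1,\dots,p_d\}$ are isomorphic. Hence the first statement follows from Proposition \ref{prop:regular}.

Conversely, a combinatorially regular tiling has a symbol $\{p_1,\dots,p_d\}$, to which Lemma \ref{lem:cayley} applies. For $d=2$ the lemma says that $1/p_1+1/p_2\le1/2$, and each such symbol belongs to a regular tessellation of $\R^2$ or $\HH^2$. For $d\ge3$, the symbols $\{p_1,\dots,p_{d-1}\}$ and $\{p_2,\dots,p_d\}$ belong to regular polytopes and $\{p_1,\dots,p_d\}$ does not. Overlapping the symbols of the regular polytopes in all possible ways leaves the nine symbols \eqref{eq:nine}, together with
\[
\{4,3,\dots,3,4\},\qquad\{3,3,4,3\},\qquad\{3,4,3,3\}.
\]
The latter are the symbols of the regular tilings of $\R^d$. Lemma \ref{lem:unique} finishes the proof.
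\end{proof}

A tiling is \emph{normal} if there are $u,U>0$ such that every tile contains a ball of radius $u$ and lies in a ball of radius $U$. Matteo \cite[Section 6]{matteo} also asked his question for normal tilings. There the answer is the opposite one, by a growth argument.

\begin{cor}\label{cor:normal}
Every combinatorially regular normal tiling of $\R^d$ is isomorphic to a regular tiling of $\R^d$.
\end{cor}

\begin{proof}
If two flags are at distance at most $n$ in the flag graph, then their tiles are at distance at most $2Un$. Comparing volumes, and using that all tiles have equally many flags, we see that balls of radius $n$ in the flag graph have $O(n^d)$ vertices. By Lemma \ref{lem:cayley}, the group $[p_1,\dots,p_d]$ has polynomial growth. A group acting properly and cocompactly by isometries on $\HH^d$ has exponential growth. This excludes the hyperbolic symbols in Theorem \ref{thm:regular}.
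\end{proof}

\section{Realization of the two-orbit tilings}\label{sec:two}

Our second main theorem completes the following result.

\begin{thm}[Matteo {\cite[Theorems 2 and 3, Sections 5 and 6]{matteo}}]\label{thm:matteo}
There is no combinatorially two-orbit tiling of $\R^d$ for $d\ge4$. A combinatorially two-orbit tiling of $\R^3$ is isomorphic to the tetrahedral-octahedral honeycomb $\{3,\st34,4\}$ or to the rhombic dodecahedral honeycomb $\{4,\st34,3\}$, or else it has one of the four symbols \eqref{eq:four}.
\end{thm}

\begin{thm}\label{thm:two}
For each of the four symbols \eqref{eq:four} there is a combinatorially two-orbit tiling of $\R^3$ with that symbol, and it is unique up to isomorphism. Its tiles can be taken to be affine images of the following polytopes.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l}
\{3,\st35,4\}&\text{regular tetrahedron and regular icosahedron}\\
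\{4,\st35,3\}&\text{rhombic triacontahedron}\\
\{4,\st34,4\}&\text{rhombic dodecahedron}\\
\{4,\st35,4\}&\text{rhombic triacontahedron}
\end{array}
\]
Hence, in dimensions $d\ge3$, there are exactly six combinatorially two-orbit tilings up to isomorphism, all of them in $\R^3$.
\end{thm}

In this section we index $S$ by $\{1,2,3,4\}$ and write $s_1,\dots,s_4$ for the generators. A tiling with one of the symbols \eqref{eq:four} has at least two flag orbits, because $p_2$ is not constant. So in each construction it is enough to find automorphisms with at most two orbits.

\subsection{The first two symbols}
Let $m_{12}=m_{23}=3$ and $m_{24}=5$, and let the other pairs of generators commute. This is the group of a compact simplex in $\HH^3$ \cite[\S6.9]{humphreys}. With $\tau=2\cos(\pi/5)$, so that $\tau^2=\tau+1$, its symmetric Cartan matrix is
\[
A=\begin{pmatrix}2&-1&0&0\\-1&2&-1&-\tau\\0&-1&2&0\\0&-\tau&0&2\end{pmatrix}.
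\]
It is admissible by Example \ref{ex:lorentz}.

\begin{prop}\label{prop:first}
There is a combinatorially two-orbit tiling of $\R^3$ with symbol $\{3,\st35,4\}$ by affinely regular tetrahedra and icosahedra. There is also one with symbol $\{4,\st35,3\}$ by affine images of $Z_5$.
\end{prop}

\begin{proof}
For the first tiling, take $R=\{3,4\}$ and
\[
g_3=x_1+2x_2+\tau^{-2}x_3+\tau x_4,\qquad g_4=x_1+2x_2+x_3+2\tau^{-1}x_4 .
\]
Evaluating on the rows of $A$ shows that $g_r(\alpha_s)=0$ for $s\ne r$. As its coefficients are positive, $g_r$ is a positive multiple of $f_r$. We have
\[
g_3-g_4=\tau^{-2}\psi,\qquad\text{where }\psi=x_4-\tau x_3 ,
\]
and $\psi(\alpha_1)=\psi(\alpha_2)=0$. On $C_4$ the inequality $\psi\ge0$ implies $x_4\ge0$, and on $C_3$ the inequality $\psi\le0$ implies $x_3\ge0$. Hence
\[
D_4=\{x\in C_4:\psi(x)\ge0\},\qquad D_3=\{x\in C_3:-\psi(x)\ge0\}.
\]
Both have dimension $3$, since the inequalities are strict at $o_4$ and $o_3$ respectively. So Theorem \ref{thm:construction} gives a tiling. By Lemma \ref{lem:shape} and Example \ref{ex:shapes}\,\ref{itm:regular}, the polytope $P_4$ is a regular tetrahedron with group $\langle s_1,s_2,s_3\rangle$, and $P_3$ is a regular icosahedron with group $\langle s_1,s_2,s_4\rangle$. Thus $W$ has at most two orbits on flags.

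The point $\omega_2/2$ lies in $D_3\cap D_4$ and is the midpoint of an edge of both polytopes. So every edge of the tiling is equivalent to this one under $W$. Here $J=\{1,3,4\}$, and these three generators commute. By Lemma \ref{lem:count}, the edge lies in $2+2=4$ tiles. The symbol is therefore $\{3,\st35,4\}$.

For the second tiling, take $R=\{1\}$ and $g_1=f_1$, so that $D_1=C\cap H_1$ is a $3$-simplex. Lemma \ref{lem:shape} applies with $\psi=x_1$ and $t=2$, which is the middle generator of $\langle s_3,s_2,s_4\rangle=[3,5]$. By Example \ref{ex:shapes}\,\ref{itm:rhombic}, the polytope $P_1$ is $Z_5$. The group $W$ is transitive on tiles and on edges, and has at most two orbits on flags. One edge joins positive multiples of $\omega_3$ and $\omega_4$. At its midpoint $J=\{1,2\}$, so it lies in $[\langle s_1,s_2\rangle:\langle s_2\rangle]=3$ tiles. The symbol is $\{4,\st35,3\}$.
\end{proof}

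\subsection{The last two symbols}
Let $q\in\{4,5\}$. We use the Coxeter group whose diagram is a cycle, with
\[
m_{12}=m_{34}=3,\qquad m_{23}=m_{14}=q,\qquad m_{13}=m_{24}=2 .
\]
It is infinite because its diagram has a cycle, and any three generators generate the finite group $[3,q]$. Put $k=4\cos^2(\pi/q)$. Then $k=2$ or $k=\tau^2$, so $1<k<3$. We choose the non-symmetric Cartan matrix
\begin{equation}\label{eq:cartan}
A=\begin{pmatrix}2&-1&0&-1\\-1&2&-k&0\\0&-1&2&-1\\-k&0&-1&2\end{pmatrix}.
\end{equation}

\begin{lem}\label{lem:admissible}
The matrix \eqref{eq:cartan} is admissible.
\end{lem}

\begin{proof}
Let $a=(3+k^2)/2$ and $b=(1+4k-k^2)/2$, and put
\[
N=\begin{pmatrix}3-k&2&1+k&2\\a&3-k&b&1+k\\1+k&2&3-k&2\\b&1+k&a&3-k\end{pmatrix}.
\]
Multiplying out gives $AN=-4(k-1)I$. Since $1<k<3$, all entries of $N$ are positive and all entries of $A^{-1}$ are negative.
\end{proof}

\begin{prop}\label{prop:last}
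For $q\in\{4,5\}$ there is a combinatorially two-orbit tiling of $\R^3$ with symbol $\{4,\st3q,4\}$ by affine images of $Z_q$.
\end{prop}

\begin{proof}
Take $R=\{2,4\}$, and use half of the second and fourth columns of $N$:
\[
g_2=x_1+\tfrac{3-k}2\,x_2+x_3+\tfrac{1+k}2\,x_4,\qquad
g_4=x_1+\tfrac{1+k}2\,x_2+x_3+\tfrac{3-k}2\,x_4 .
\]
Then $g_2-g_4=(k-1)\psi$ with $\psi=x_4-x_2$. As in the previous proof,
\[
D_4=\{x\in C_4:\psi(x)\ge0\},\qquad D_2=\{x\in C_2:-\psi(x)\ge0\},
\]
and both have dimension $3$. So Theorem \ref{thm:construction} gives a tiling. The first and third rows of \eqref{eq:cartan} show that $\psi(\alpha_1)=\psi(\alpha_3)=0$. Hence Lemma \ref{lem:shape} applies to $P_4$ with $t=2$, the middle generator of $\langle s_1,s_2,s_3\rangle=[3,q]$. By Example \ref{ex:shapes}\,\ref{itm:rhombic}, the polytope $P_4$ is $Z_q$, and $\omega_1$ and $\omega_3$ are the endpoints of one of its edges.

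Let $\iota$ be the linear involution with $\omega_1\leftrightarrow\omega_3$ and $\omega_2\leftrightarrow\omega_4$. It exchanges $\alpha_1$ with $\alpha_3$, $\alpha_2$ with $\alpha_4$, and $g_2$ with $g_4$. So it normalizes $W$ and exchanges $P_2$ with $P_4$. The group generated by $W$ and $\iota$ is therefore transitive on tiles. By Example \ref{ex:shapes}\,\ref{itm:rhombic}, it is transitive on edges and has at most two orbits on flags.

The midpoint $(\omega_1+\omega_3)/2$ lies in $D_2\cap D_4$ and has $J=\{2,4\}$. Since $s_2$ and $s_4$ commute, Lemma \ref{lem:count} gives $2+2=4$ tiles around each edge. The symbol is $\{4,\st3q,4\}$.
\end{proof}

\begin{ex}
For $q=4$ the matrix \eqref{eq:cartan} is integral. Take $e=\omega_4$, so that $\rho$ forgets the last coordinate. Then all vertices of the tiling are integer points. The $4$-valent vertices of the tile $\rho(P_4)$ are
\[
\pm(1,0,0),\qquad\pm(-1,1,0),\qquad\pm(0,-1,2).
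\]
One of its faces is the parallelogram with consecutive vertices $(1,0,0)$, $(0,0,1)$, $(-1,1,0)$, $(0,1,-1)$. The tile on the other side of this face is $\rho(P_2)$. In that tile the roles are reversed: $(0,0,1)$ and $(0,1,-1)$ are $4$-valent and the other two vertices are $3$-valent.
\end{ex}

\begin{rem}
The common face of $P_2$ and $P_4$ has vertices $\omega_1,\omega_3,s_1\omega_1,s_3\omega_3$. The matrix \eqref{eq:cartan} was chosen so that
\[
\omega_1+s_1\omega_1=\omega_2+\omega_4=\omega_3+s_3\omega_3 .
\]
For the symmetric Cartan matrix the two outer sums would be $\omega_2+\sqrt k\,\omega_4$ and $\sqrt k\,\omega_2+\omega_4$. The four vectors would then be linearly independent, and no rescaling would make the face planar.

In fact, these two tilings have no realization by compact convex polyhedra in $\HH^3$ in which all automorphisms are isometries. All dihedral angles would be equal, hence right angles, and this is impossible at a vertex of valence $q\ge4$.
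\end{rem}

\subsection{Uniqueness}
It remains to see that the symbol determines the tiling.

\begin{lem}\label{lem:twounique}
Two combinatorially two-orbit tilings of $\R^3$ with the same symbol from \eqref{eq:four} are isomorphic.
\end{lem}

\begin{proof}
Consider such a tiling, with symbol $\{p_1,\st3q,p_3\}$. Its two flag orbits are the two level sets of $p_2$. Each map $\Phi\mapsto\Phi^i$ commutes with automorphisms, so it either preserves both orbits or exchanges them. For $i=1,2$ it preserves them, because $p_2(\Phi)$ depends only on $F_0$ and $F_3$.

Suppose $\Phi\mapsto\Phi^0$ exchanges the orbits. Going around a cycle with colors $0$ and $1$ shows that $p_1$ is even. Suppose instead that it preserves them. Then some tile has only $q$-valent vertices. By Euler's formula this tile has a triangular face, so $p_1=3$. Hence $\Phi\mapsto\Phi^0$ exchanges the orbits exactly when $p_1=4$.

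In the same way, if $\Phi\mapsto\Phi^3$ exchanges the orbits, then $p_3$ is even. If it preserves them, then the tiles around some vertex cut a small sphere into $q$-gons. By Euler's formula this decomposition has a $3$-valent vertex, so $p_3=3$.

Thus $p_2(\Phi^u)$ is determined by the symbol, by $p_2(\Phi)$ and by $u$. Now choose a flag with $p_2=3$ in each of the two tilings and apply Lemma \ref{lem:unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Propositions \ref{prop:first} and \ref{prop:last} give existence, and Lemma \ref{lem:twounique} gives uniqueness. Tilings with different symbols are not isomorphic, so the count follows from Theorem \ref{thm:matteo}.
\end{proof}

\section{Comparison to previous work}\label{sec:comparison}

\subsection{Comparison to earlier tilings}
Schulte \cite[Section 4]{schulte} also starts from the Tits cone. He groups its chambers into polyhedral cones and cuts them with one hyperplane, which realizes the hyperbolic honeycombs inside a ball. We cut each cone with its own hyperplane, so that the pieces form the convex hypersurface $\Sigma$, and only then return to $\R^d$.

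Tilings of all of $\R^3$ by combinatorial dodecahedra were known, and so were tilings by combinatorial icosahedra; see \cite{gms,schulte}. Those constructions prescribe the type of the tile but not the way tiles meet around edges. Theorem \ref{thm:regular} prescribes both, and its tiles are affinely regular. On the other hand, our regular examples have infinitely many congruence classes of tiles, by Corollary \ref{cor:normal}. So they leave open Schulte's question of whether icosahedra can tile $\R^3$ with finitely many congruence classes.

The reduction of the two-orbit problem to four symbols is Matteo's \cite{matteo}. Our contribution there is the existence of the four tilings.

\subsection{Comparison to convex hull constructions}
Invariant convex polyhedral hypersurfaces in Minkowski space were used by Epstein and Penner \cite{epstein-penner} for cusped hyperbolic manifolds, and by N\"a\"at\"anen and Penner \cite{naatanen-penner} for closed surfaces; see also \cite{cdm,deblois}. Cooper and Long \cite{cooper-long} extended the Epstein--Penner construction to convex projective manifolds. In these works the hypersurface is projected radially, to decompose the manifold. For symmetric $A$, our $\Sigma$ is a hypersurface of this kind or the dual of one, and we claim no novelty for its convexity. Parallel projection of the smooth hyperboloid is Gans's model of the hyperbolic plane \cite{gans}, in which geodesics are in general curved. Projecting the polyhedral hypersurface in its place is what keeps the tiles convex.

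That a Coxeter diagram with a cycle admits non-symmetric Cartan matrices, and thereby non-hyperbolic convex projective structures, was discovered by Kac and Vinberg \cite{kac-vinberg,vinberg}. In Proposition \ref{prop:last} the one parameter of this deformation meets the one planarity condition on the faces.

Our tiles are affinely equivalent, but the projection does not preserve their volumes. This suggests a sharper form of Schulte's question.

\begin{ques}
Is any of the honeycombs \eqref{eq:nine} isomorphic to a tiling of Euclidean space by affinely equivalent tiles of equal volume?
\end{ques}

\end{document}
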